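\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Tr{\operatorname{Tr}}
\def\Ad{\operatorname{Ad}}
\def\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Amenable Hulls in Araki-Woods Factors.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in every free Araki-Woods factor, and in each of its
$q$-deformations, a diffuse amenable subalgebra with expectation has a
canonical amenable hull. The hull contains the normalizer, and commuting
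subalgebras have the same hull. Hence a chain of diffuse subalgebras with
expectation, each commuting with the next, lies in a single amenable
subalgebra, and the Peterson-Thom property holds for subalgebras with diffuse
center. This strengthens primeness, absence of Cartan subalgebras and strong
solidity.
\end{abstract}
\maketitle

\section{Introduction.}

By a \emph{commuting chain} in a von Neumann algebra $M$ we mean diffuse
subalgebras $Q_1,\dots,Q_n$, $n\geq2$, with expectation, such that $Q_i$
commutes with $Q_{i+1}$ for each $i$. (Subalgebras are unital and weakly
closed, and expectations are faithful and normal.) A factor which is not
generated by a commuting chain of length two is prime.

Shlyakhtenko \cite{Sh00} proved that the free Araki-Woods factors $T_\lambda$
of type III$_\lambda$ \cite{Sh97} are prime and have no Cartan subalgebra. His
proof is a reduction to free entropy results on $L(\mathbb F_\infty)$, which
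go back to Voiculescu \cite{Vo} and Ge \cite{Ge}. Houdayer and Ricard \cite{HR}
ruled out Cartan subalgebras in all free Araki-Woods factors. Boutonnet,
Houdayer and Vaes \cite{BHV} showed that these factors are \emph{strongly
solid} in the sense of Ozawa and Popa \cite{OP}: the normalizer of a diffuse
amenable subalgebra with expectation generates an amenable algebra. Isono
\cite{Is} recently extended this to all the $q$-Araki-Woods factors of Hiai
\cite{Hi}. Strong solidity controls chains of length three, which normalize
their middle term. Along a longer chain it produces a new amenable algebra at
each step, and gives no means of comparing them.

We show that one amenable algebra serves for the whole chain. Let $M$ be any
$q$-Araki-Woods algebra with separable predual, $-1<q<1$. To each diffuse
amenable $B\subset M$ with expectation we attach an amenable subalgebra
$\widehat B$ with expectation, containing the normalizer of $B$, in such a way
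that
\[
B_1\subset\widehat B_2\ \text{ and }\ B_2\subset\widehat B_1
\quad\Longrightarrow\quad\widehat B_1=\widehat B_2
\]
(Theorem \ref{thm:main}). It follows that every commuting chain lies in an
amenable subalgebra with expectation. So do any two subalgebras with
expectation which have diffuse centers and share a diffuse subalgebra with
expectation.

For free group factors these two consequences are known. They follow from the
Peterson-Thom property \cite{PT}, that amenable subalgebras with diffuse
intersection generate an amenable algebra, which was proved by means of entropy
and random matrices \cite{Ha,BeC,BoC}; see also \cite{HJK}. In type III that
approach is available when the core can be compared with a free group factor,
as it can for $T_\lambda$. We need no such comparison. For hyperbolic groups
the Peterson-Thom property is conjectured in \cite{ACFI}, and proved there when
one of the subalgebras comes from a subgroup. We do \emph{not} obtain the full
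Peterson-Thom property for $M$; the missing step is isolated at the end of the
paper.

The idea is to regard the algebra of creation operators as the boundary of a
tree, and to prove that an abelian subalgebra fixes at most two boundary
points. The hull is the stabilizer of their midpoint. The commutative model is
Adams' theorem on the ends of amenable treed equivalence relations \cite{Ad}.
Central states on boundary algebras were used by Boutonnet and Carderi
\cite{BC}, and the algebra of creation operators plays the part of a boundary
in \cite{HI}. The two-point property comes from an identity akin to the Cotlar
identity of Mei and Ricard for free Hilbert transforms \cite{MR}. We use neither
entropy nor weak compactness, so we also get a new proof of strong solidity.

\section{Creation operators satisfy a Cotlar identity.}

Fix $-1<q<1$ and an orthogonal representation of $\R$ on a separable real
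Hilbert space. As in \cite{Sh97,Hi}, the representation determines a complex
Hilbert space $H$ and a closed antilinear involution $e\mapsto\bar e$, with
modular operator $\Delta_H$. Let $H_0$ consist of the vectors with compact
spectral support for $\log\Delta_H$. All letters $e,f,e_i$ below lie in $H_0$.
Inner products are linear in the first variable.

Let $\F$ be the $q$-Fock space of $H$, with vacuum $\Omega$, and let $P_n$ be
the projection onto tensors of length $n$. The left creation operators satisfy
\[
\ell(e)^*\ell(f)=q\,\ell(f)\ell(e)^*+\langle f,e\rangle .
\]
They commute with the right creation operators $r(f)$, and
\begin{equation}\label{eq:lr}
[\ell(e)^*,r(f)]=\langle f,e\rangle\sum_nq^nP_n .
\end{equation}
Put $a(e)=\ell(\bar e)^*$ and $W(e)=\ell(e)+a(e)$. Let $\cP$ be the unital
$*$-algebra generated by the $W(e)$. The $q$-Araki-Woods algebra is $M=\cP''$;
the case $q=0$ is the free one. It is in standard form on $\F$, with vacuum
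state $\varphi$ and modular data $\Delta,J$. We write
$\eta x=\rho(x)\eta=Jx^*J\eta$.

Let $\cT_0\supset\cP$ be the unital $*$-algebra generated by the $\ell(e)$, and
let $\cT$ be its norm closure. Both are invariant under
$\alpha_t=\Ad\Delta^{it}$, which replaces each letter $e$ by $\Delta_H^{it}e$.
For $\xi=e_1\otimes\cdots\otimes e_n$, put
$\ell(\xi)=\ell(e_1)\cdots\ell(e_n)$ and $a(\xi)=a(e_1)\cdots a(e_n)$, and
define $W(\xi)\in\cP$ by $W(\xi)\Omega=\xi$. Let $\cP_n$ be the span of these
Wick words of length $n$. For $I\subset\{1,\dots,n\}$, let $\xi_I$ be the
corresponding subword, and let $\iota(I)$ be the number of pairs $j<i$ with
$j\notin I$, $i\in I$. For $X\in\cT$ set
\[
W_k(\xi;X)=\sum_{|I|=k}q^{\iota(I)}\ell(\xi_I)\,X\,a(\xi_{I^c}).
\]
All these expressions are extended linearly in $\xi$. We shall use the
following known facts.

\begin{thm}\label{thm:known}
There is a constant $\kappa\geq1$, depending only on $q$, such that:
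\begin{enumerate}
\item \textup{(Wick formula; \cite{BKS}, \cite[Section 2]{ABW})}
$W(\xi)=\sum_{k=0}^nW_k(\xi;1)$.
\item \textup{(\cite{Bo,No})} Concatenation $P_k\F\otimes P_{n-k}\F\to P_n\F$
has norm at most $\kappa$. Its adjoint is
$R_k\xi=\sum_{|I|=k}q^{\iota(I)}\xi_I\otimes\xi_{I^c}$.
\item \textup{(\cite{HR,ABW})} The projection of $\cP=\bigoplus_m\cP_m$ onto
$\cP_n$ has norm at most $\kappa(n+1)^2$ for the operator norm.
\item \textup{(\cite{Ku})} If $\dim H<\infty$, then $\cT$ is isomorphic to the
Cuntz-Toeplitz algebra, and so is nuclear.
\end{enumerate}
\end{thm}

It follows that $\cT$ is always nuclear. Indeed, let $L\subset H_0$ be finite
dimensional. By induction on length, $\F$ is densely spanned by vectors
$\ell(\xi)\eta$, where $\xi$ is a word in $L$ and $\ell(e)^*\eta=0$ for all
$e\in L$. So the $\ell(e)$, $e\in L$, act by a multiple of their Fock
representation, and $\cT$ is an inductive limit of nuclear algebras.

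Given a representation $\pi$ of $\cT$, call a vector $\zeta$ \emph{bounded} if
$\|\pi(x)\zeta\|\leq c\|x\Omega\|$ for some $c$ and all $x\in\cP$.

\begin{lem}\label{lem:est}
Let $\xi$ have length $n$. Then
\[
\|W_k(\xi;X)\|\leq\kappa^2\|X\|\,\|W(\xi)\|.
\]
If $\zeta$ is a bounded vector for $\pi$, there are constants $c_n$,
independent of $\xi$, $k$ and $X$, for which
\[
\|\pi(W_k(\xi;X))\zeta\|\leq c_n\|X\|\,\|\xi\|.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}(2), the row $(\ell(\eta_i))_i$ has norm at most
$\kappa$ whenever the $\eta_i$ are orthonormal and of the same length. Expanding
$R_k\xi$, we can write
$W_k(\xi;X)=\sum_{i,j}\gamma_{ij}\ell(\eta_i)X\ell(\theta_j)^*$, where
$(\eta_i)$ and $(\theta_j)$ are orthonormal families of lengths $k$ and $n-k$,
and $\gamma$ does not depend on $X$. By the Wick formula, $\gamma$ is the matrix
of $P_kW(\xi)P_{n-k}$. This gives the first estimate.

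For the second, use induction on $n$. If $k\geq1$, write
$R_k\xi=\sum_i\eta_i\otimes\xi_i$, so that
$\sum_i\|\xi_i\|^2\leq\kappa^2\|\xi\|^2$. Since $a(\xi_i)=W_0(\xi_i;1)$,
\[
\|\pi(W_k(\xi;X))\zeta\|
\leq\kappa\|X\|\Big(\sum_i\|\pi(a(\xi_i))\zeta\|^2\Big)^{1/2}
\leq\kappa^2c_{n-k}\|X\|\,\|\xi\|.
\]
If $k=0$, use $W_0(\xi;X)=X\big(W(\xi)-\sum_{j\geq1}W_j(\xi;1)\big)$ and the
boundedness of $\zeta$.
\end{proof}

The algebra $\cT_0$ acts on $\cP$ from the left and from the right, by
\[
T\cdot x=W(Tx\Omega),\qquad x\cdot S=(S^*\cdot x^*)^* .
\]
The dot distinguishes these actions from the operator product, with which they
agree when $T,S\in\cP$. If $\xi^{(j)}$ denotes $\xi$ with its $j$th letter
removed, then
\begin{equation}\label{eq:actions}
\begin{split}
\ell(e)^*\cdot W(\xi)&=\sum_iq^{i-1}\langle e_i,e\rangle W(\xi^{(i)}),\\
W(\xi)\cdot\ell(f)&=\sum_jq^{n-j}\langle f,\bar e_j\rangle W(\xi^{(j)}).
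\end{split}
\end{equation}
Thus $x\Omega\mapsto(x\cdot S)\Omega$ is a right annihilation operator for
$S=\ell(f)$. It is $r(f)$ for $S=a(f)$, and hence it is bounded for every
$S\in\cT_0$. Define
\begin{equation}\label{eq:C}
C(T,x,S)=TxS-(T\cdot x)S-T(x\cdot S)+T\cdot(x\cdot S).
\end{equation}

To see what this measures, let $x=g$ be an element of a free group, and let
$T,S$ be functions of the first few letters of a reduced word. Then
\eqref{eq:C} becomes $(T-T(g))\,g\,(S-S(g^{-1}))$. This is zero when $g$ is
long: if $gh$ does not begin like $g$, then $h$ begins like $g^{-1}$.

\begin{prop}\label{prop:cotlar}
Let $T,S\in\cT_0$ and $|q|<\delta<1$. There is a constant $c$ such that
\[
\|C(T,x,\alpha_t(S))\|\leq c\,\delta^n\|x\|\qquad(x\in\cP_n,\ n\geq0,\ t\in\R).
\]
In particular, by Theorem \ref{thm:known}(3), the maps
$x\mapsto C(T,x,\alpha_t(S))$ are bounded on $\cP$, uniformly in $t$.
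\end{prop}

\begin{proof}
Our constants will depend on a letter $f$ only through $\|f\|$ and $\|\bar f\|$.
These are unchanged by $\Delta_H^{it}$, so we may take $t=0$. Put
$D_T(x)=Tx-T\cdot x$, so that $C(T,x,S)=D_T(x)S-D_T(x\cdot S)$. Both vanish if
$T\in\cP$.

Let $x=W(\xi)$. In the Wick formula for $\ell(e)^*x$, move $\ell(e)^*$ past the
creation operators. Contraction with the letter $i\in I$ contributes one factor
$q$ for each earlier element of $I$. Deleting this letter lowers $\iota(I)$ by
the number of earlier elements of $I^c$. The total exponent is $i-1$, so by
\eqref{eq:actions} the contractions add up to $\ell(e)^*\cdot x$. What remains is
\begin{equation}\label{eq:D}
D_{\ell(e)^*}(x)=\sum_kq^kW_k(\xi;\ell(e)^*).
\end{equation}
By Lemma \ref{lem:est}, $x\mapsto\ell(e)^*\cdot x$ is bounded on $\cP_n$,
uniformly in $n$. The same then holds for $\ell(e)=W(e)-a(e)$, and for the right
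actions. So for fixed $T,S\in\cT_0$, the elements $T\cdot x$ and $x\cdot S$ have
homogeneous components of length $n+O(1)$ and norm $O(\|x\|)$, and
$\|D_T(x)\|=O(\|x\|)$.

Next multiply \eqref{eq:D} on the right by $\ell(f)$, and move $\ell(f)$ past
the annihilation operators. Contraction with the letter $j\notin I$ leaves $k$
unchanged and, counted as before, has total exponent $n-j$. So the contractions
add up to $D_{\ell(e)^*}(x\cdot\ell(f))$. The other terms acquire the factor
$q^{n-k}$, whence
\begin{equation}\label{eq:Cgen}
C(\ell(e)^*,x,\ell(f))=q^n\sum_kW_k(\xi;\ell(e)^*\ell(f)).
\end{equation}
Also, by \eqref{eq:lr},
\[
C(\ell(e)^*,x,W(f))=\ell(e)^*\cdot(xW(f))-(\ell(e)^*\cdot x)W(f)
=q^n\langle f,e\rangle x .
\]
By Lemma \ref{lem:est}, the estimate therefore holds when $T$ is one of the
generators $\ell(e)^*,W(e)$ of $\cT_0$, and $S$ is one of the generators
$\ell(f),W(f)$.

Direct expansion gives
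\begin{align*}
C(TT',x,S)&=T\,C(T',x,S)+C(T,T'\cdot x,S)\\
&\qquad+D_T\big((T'\cdot x)\cdot S-T'\cdot(x\cdot S)\big),\\
C(T,x,SS')&=C(T,x,S)\,S'+C(T,x\cdot S,S').
\end{align*}
If $T'$ and $S$ are generators, then by \eqref{eq:lr} the argument of $D_T$ is a
fixed scalar multiple of $q^nx$. So the first identity extends the estimate
inductively to all $T$, and the second then extends it to all $S$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $\pi$ be a representation of $\cT$ on $K$.
\begin{enumerate}
\item If the bounded vectors are cyclic for $\pi(\cT)$, then $\pi|_{\cP}$
extends to a normal representation of $M$.
\item Assume that $\pi|_{\cP}$ has such an extension. Let $y_n\in\cP$ be a
bounded sequence with $P_my_n\Omega\to0$ for every $m$. Then
$\pi(C(T,y_n,S))\to0$ strongly for all $T,S\in\cT_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K_0$ be the largest $\pi(\cP)$-invariant closed subspace on which
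$\pi|_{\cP}$ extends normally. It consists of the vectors whose vector
functionals on $\cP$ extend normally. It contains the bounded vectors, and they
are dense in it, because $K_0$ embeds in a multiple of $\F$.

Let $\zeta$ be bounded, and put $L=\ell(f)$. Omitting $\pi$, we have for
$x\in\cP$
\begin{align*}
\langle xL\zeta,L\zeta\rangle
&=\langle L\zeta,(x^*\cdot L)\zeta\rangle+\langle(x\cdot L)\zeta,L\zeta\rangle\\
&\qquad-\langle(L^*\cdot(x\cdot L))\zeta,\zeta\rangle
+\langle C(L^*,x,L)\zeta,\zeta\rangle .
\end{align*}
The first three terms are $O(\|x\Omega\|+\|x^*\Omega\|)$. In the last one, the
component of $x$ of length $n$ contributes $O((n+1)^2\delta^n\|x\|)$. For fixed
$n$ its contribution is also $O(\|x\Omega\|)$, by \eqref{eq:Cgen} and Lemma
\ref{lem:est}. So the functional is $*$-strongly continuous on the unit ball of
$\cP$, and it extends normally by Kaplansky's density theorem. Thus $K_0$ is
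invariant under $\ell(f)$ and under $a(f)=W(f)-\ell(f)$. Hence $K_0=K$.

(2) By Proposition \ref{prop:cotlar} and Theorem \ref{thm:known}(3), we may
assume that all $y_n$ lie in one $\cP_m$. Then $y_n$, $T\cdot y_n$, $y_n\cdot S$
and $T\cdot(y_n\cdot S)$ are bounded sequences in $M$ which tend to zero on the
separating vector $\Omega$. They tend to zero strongly in every normal
representation, and hence so does each term of \eqref{eq:C}.
\end{proof}

\section{An abelian subalgebra has a canonical boundary map.}

A \emph{boundary map} is a unital completely positive map $\Phi:\cT\to B(\F)$
which is the identity on $\cP$. Let $\Phi=V^*\pi(\cdot)V$ be its minimal
Stinespring dilation, on a space $K$. Then $\pi(x)V=Vx$ for $x\in\cP$, so the
vectors in $VM'\Omega$ are bounded. By Lemma \ref{lem:normal}, $\pi|_{\cP}$
extends normally to $M$.

We need a trace, and so pass to the core $\cM=M\rtimes_\alpha\R$, with its
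canonical trace $\Tr$ (see \cite[Chapters X and XII]{Ta}). For a faithful normal
state $\psi$ on $M$, let $L_\psi\subset\cM$ be the abelian algebra generated by
the unitaries $(D\psi:D\varphi)_t\lambda_t$. These implement $\sigma^\psi$, and
$\Tr$ is semifinite on $L_\psi$.

Let $\cB$ be the algebraic crossed product of $\cT_0$ by $\alpha$, spanned by
the symbols $T\lambda_t$. It acts on $L^2(\cM,\Tr)=L^2(\R,\F)$ by
\[
(T\eta)(s)=\alpha_{-s}(T)\eta(s),\qquad(\lambda_t\eta)(s)=\eta(s-t).
\]
On $\cP$ and on the $\lambda_t$ this is the left action of $\cM$. The right
action of $M$ is pointwise, and $L^2(L_\varphi)$ consists of the functions with
values in $\mathbb C\Omega$. For $T,S\in\cB$ and $\eta\in L^2(\cM)$, we again
write $T\cdot\eta$ for the image of the vector $\eta$ under $T$, and
$\eta\cdot S=(S^*\cdot\eta^*)^*$. Then
\begin{equation}\label{eq:module}
T\cdot(yg)=(T\cdot y)g\qquad(T\in\cT_0,\ y\in\cP,\ g\in L^2(L_\varphi)).
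\end{equation}
In particular, $\cB$ commutes with the right action of $L_\varphi$.

Given a boundary map $\Phi$, let $\cB$ act on $\widetilde K=L^2(\R,K)$ by the
same formulas, with $\pi(\alpha_{-s}(T))$ in place of $\alpha_{-s}(T)$. Since
$\pi$ is normal on $M$, we also get a normal action of $\cM$, and the isometry
$\widetilde V=1\otimes V$ is left $\cM$-linear. Put
$\widetilde\Phi(X)=\widetilde V^*X\widetilde V$. For $T\in\cT$, this is
multiplication by the norm continuous function $s\mapsto\Phi(\alpha_{-s}(T))$.

We say that $w\in\cM$ \emph{fixes} $\Phi$ if $\widetilde\Phi(\cB)$ commutes with
the right action $\rho(w)$. Such elements form a von Neumann algebra. An element
$w\in M$ fixes $\Phi$ exactly when $\rho(w)$ commutes with $\Phi(\cT)$ on $\F$.

Let $\cG$ be the set of elements $g=\int b(t)\lambda_t\,dt$ with
$b\in L^1(\R)$ and $\Tr(g^*g)<\infty$. It contains the smooth compactly
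supported functions of the generator of $\lambda$, and it is stable under
multiplication by each $\lambda_t$.

\begin{lem}\label{lem:core}
Let $T,S\in\cB$, $y\in\cP$, $g\in\cG$ and $x=yg$. Then $T\cdot x$, $x\cdot S$
and $T\cdot(x\cdot S)$ belong to $\cM$, so that \eqref{eq:C} defines an operator
$C(T,x,S)$ on $\widetilde K$. If $y_n\in\cP$ is bounded and $P_my_n\Omega\to0$
for every $m$, then $C(T,y_ng,S)\to0$ strongly.
\end{lem}

\begin{proof}
Replacing $T$ by $\lambda_sT$ and $S$ by $S\lambda_t$ only multiplies the
expressions involved by $\lambda_s$ on the left and by $\lambda_t$ on the right.
So let $T,S\in\cT_0$.

Suppose that $z=\int b(t)y(t)\lambda_t\,dt$ lies in $L^2(\cM)$, where $b\in
L^1(\R)$, and $y(t)$ and $T\cdot y(t)$ are bounded norm continuous functions
with values in $\cP$. Then $T\cdot z=\int b(t)(T\cdot y(t))\lambda_t\,dt$. To
see this, multiply on the right by a projection of finite trace in $L_\varphi$
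and use \eqref{eq:module}. Apply this rule first to
$x^*=\int\overline{b(t)}\alpha_{-t}(y^*)\lambda_{-t}\,dt$ and $S^*$, and then to
$x\cdot S$ and $T$. We get
\begin{align*}
x\cdot S&=\int b(t)\,(y\cdot\alpha_t(S))\lambda_t\,dt,\\
T\cdot(x\cdot S)&=\int b(t)\,\big(T\cdot(y\cdot\alpha_t(S))\big)\lambda_t\,dt .
\end{align*}
Hence $C(T,x,S)=\int b(t)\,C(T,y,\alpha_t(S))\lambda_t\,dt$ on $\widetilde K$.
The last assertion now follows from Lemma \ref{lem:normal}(2), the uniform bound
in Proposition \ref{prop:cotlar}, and dominated convergence.
\end{proof}

For the rest of this section, $A\subset M$ is a diffuse abelian subalgebra with
expectation. We let $\psi$ be any faithful normal state whose centralizer
contains $A$, and $\xi_\psi\in\F$ its vector in the positive cone. Thus
$u\xi_\psi=\xi_\psi u$ for $u\in A$. Call a sequence of unitaries $u_n\in M$
\emph{long} if $P_mu_n\to0$ and $P_mu_n^*\to0$ strongly for every $m$. Since $J$
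commutes with $P_m$, it is equivalent to require this of $\rho(u_n)$.

\begin{lem}\label{lem:long}
\begin{enumerate}
\item $A$ contains a long sequence.
\item If $u_n\in A$ is long and $w\in M$ is unitary, then $wu_nw^*$ is long.
\item If $u_n\in A$ is long, $w\in\cM$ is unitary, $T\in\cB$ and
$\eta,\zeta\in L^2(\cM)$, then
\[
\langle T\cdot(\eta u_nw),\zeta u_nw\rangle
-\langle T\cdot(\eta u_n),\zeta u_n\rangle\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Average $\rho(u)^*X\rho(u)$ over an invariant mean on the unitary group of
$A$. This gives an $M$-bimodular unital completely positive map
$E:B(\F)\to\rho(A)'$. The set $\mathcal I=\{X:E(X^*X)=0\}$ is a left ideal and a
right $M$-module, and $E$ vanishes on it.

We show by induction that $P_N\in\mathcal I$; here $P_j=0$ for $j<0$. If
$P_j\in\mathcal I$ for $j<N$, then
\[
a(e)P_N=P_{N-1}W(e)-\ell(e)P_{N-2}\in\mathcal I .
\]
By the Wick formula, $P_NyP_N-\varphi(y)P_N\in\mathcal I$ for all $y\in\cP$. Put
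$X=E(P_N)$. The Schwarz inequality gives
\[
\|yX\|^2\leq\|E(P_Ny^*yP_N)\|\leq\|y\Omega\|^2,
\]
and by density $\|yX\|\leq\|y\Omega\|$ for all $y\in M$. Let $(p_i)$ be a finite
partition of unity by projections in $A$. For $y\in M$, the vectors
$Xyp_i\xi_\psi=\rho(p_i)Xy\xi_\psi$ are orthogonal, so
\[
\|Xy\xi_\psi\|^2\leq\sum_i\|Xyp_i\|^2\psi(p_i)\leq\max_i\|p_iy^*\Omega\|^2 .
\]
Since $A$ is diffuse, this can be made arbitrarily small. Hence $X=0$.

We can therefore choose unitaries $u_n\in A$ with $P_mu_n\xi_\psi\to0$ for all
$m$. Applying $J$ gives the same for $u_n^*$. An element $y\in\cP$ changes
length by a bounded amount, so $P_m\rho(u_n)y\xi_\psi=P_myu_n\xi_\psi\to0$, and
likewise for $u_n^*$. As $\cP\xi_\psi$ is dense, $(u_n)$ is long.

(2) For $y\in\cP$ and $y'\in M'$ we have $P_myu_n\to0$ strongly, and
\[
\|(w-y)u_ny'\xi_\psi\|\leq\|y'\|\,\|(w-y)\xi_\psi\| .
\]
Hence $P_mwu_n\to0$ strongly. The same holds for $u_n^*$.

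(3) We may take $T\in\cT_0$, since the left action of $\lambda_t$ can be
absorbed in $\eta$. By density, we may take $\eta,\zeta\in\cM p$ for a
projection $p\in L_\psi$ of finite trace. It suffices to show that
\begin{equation}\label{eq:comm}
\langle[T,\rho(v)](\eta u_n),\zeta u_nw\rangle\to0
\end{equation}
for all $v\in\cM$, and then to take $v=w$.

If $v\in\cP$, then by \eqref{eq:lr} the norm of $[\alpha_{-s}(T),\rho(v)]$ on
tensors of length greater than $m$ tends to zero as $m\to\infty$. Since $(u_n)$
is long, $[T,\rho(v)](\eta u_n)\to0$ in norm, by dominated convergence in $s$.
As $T$ commutes with $\rho(\lambda_t)$, \eqref{eq:comm} holds on the dense
$*$-algebra spanned by the $\cP\lambda_t$. Finally, $u_n$ commutes with $p$, so
the expression in \eqref{eq:comm} is $O(\|pv\|_2+\|pwv^*\|_2)$, uniformly in
$n$. Hence \eqref{eq:comm} holds for all $v$.
\end{proof}

Let $u_n\in A$ be long. After passing to a subsequence, the weak limits
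\[
\Psi^+(T)=\lim_n\rho(u_n)^*T\rho(u_n),\qquad
\Psi^-(T)=\lim_n\rho(u_n)T\rho(u_n)^*
\]
exist for all $T\in\cT$, and they are boundary maps. By dominated convergence,
the same formulas give $\widetilde\Psi^\pm$ on $\cB$. By Lemma
\ref{lem:long}(3), both maps are fixed by $A'\cap\cM$, and in particular by the
abelian algebra $A\vee L_\psi$. They are the two ends of the sequence $(u_n)$.
The next proposition, which is the main step, says that there is no third fixed
point.

\begin{prop}\label{prop:two}
If a boundary map $\Phi$ is fixed by $A\vee L_\psi$, then $\Psi^++\Psi^--\Phi$
is completely positive.
\end{prop}

\begin{proof}
Let $\cW$ be the von Neumann algebra generated by $\cB$ on the direct sum of the
spaces $\widetilde K$ associated to $\Phi$, $\Psi^+$ and $\Psi^-$. It contains a
normal copy of $\cM$. The maps $\widetilde\Phi$ and $\widetilde\Psi^\pm$ extend
to normal $\cM$-bimodular unital completely positive maps on $\cW$, whose ranges
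commute with $\rho(A\vee L_\psi)$. Fix a projection $p\in L_\psi$ of finite
trace, and put
\[
\omega(X)=\langle\widetilde\Phi(X)p,p\rangle,\qquad
\omega^\pm(X)=\langle\widetilde\Psi^\pm(X)p,p\rangle\qquad(X\in\cW).
\]
These are normal positive functionals. They are invariant under conjugation by
each unitary $v\in A\vee L_\psi$, because $vp=pv$. Put $\zeta=\widetilde Vp$, so
that $\omega(X)=\langle X\zeta,\zeta\rangle$.

\emph{Step 1.} Let $S\in\cB$ be self-adjoint. Define vectors in $L^2(\cM)$ by
\[
x_n=u_np,\qquad a_n=S\cdot x_n,\qquad b_n=x_n\cdot S,\qquad
s=\widetilde\Phi(S)p .
\]
Then $\|a_n\|_2^2\to\omega^+(S^2)$ and $\|b_n\|_2^2\to\omega^-(S^2)$. We claim
that
\begin{equation}\label{eq:key}
\langle x_nS\zeta,Su_n\zeta\rangle
=\langle a_n,u_ns^*\rangle+\langle b_n,su_n\rangle-\langle b_n,a_n\rangle+o(1).
\end{equation}

Since $\Phi$ is fixed by $p$ and $u_n$, we have $s=sp$ and
$\widetilde\Phi(S)x_n=su_n$. So for $x$ in the span of $\cP\cG$, expanding
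\eqref{eq:C} and using the trace property gives
\begin{equation}\label{eq:paired}
\begin{split}
\langle C(S,x,S)\zeta,u_n\zeta\rangle
&=\langle xS\zeta,Su_n\zeta\rangle-\langle S\cdot x,u_ns^*\rangle\\
&\qquad-\langle x\cdot S,su_n\rangle+\langle x\cdot S,a_n\rangle .
\end{split}
\end{equation}
The right side makes sense for all $x\in\cM\cap L^2(\cM)$. It is linear in $x$,
and is $O(\|x\|_2+\|xS\zeta\|)$ uniformly in $n$.

Given $\varepsilon>0$, choose a finite sum $z=\sum_jz_jg_j$, with $z_j\in\cP$
and $g_j\in\cG$, so that
\[
\|z-p\|_2+\|(z-p)S\zeta\|<\varepsilon .
\]
For this, first approximate $p$ by $pg$, where $g\in\cG$ is a contraction
strongly close to $1$, and then approximate the factor $p$ strongly from the
span of the $\cP\lambda_t$. By Kaplansky's theorem, choose $y_{n,j}\in\cP$ with
$\|y_{n,j}\|\leq\|z_j\|$ and $\|(y_{n,j}-u_nz_j)\Omega\|\to0$. Then
$y_{n,j}-u_nz_j\to0$ $\sigma$-strongly, and $P_my_{n,j}\Omega\to0$ because
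$(u_n)$ is long. Put $x_n'=\sum_jy_{n,j}g_j$. By Lemma \ref{lem:core},
\eqref{eq:paired} tends to zero for $x=x_n'$. Moreover,
\[
\limsup_n\big(\|x_n'-x_n\|_2+\|(x_n'-x_n)S\zeta\|\big)\leq\varepsilon .
\]
As $\varepsilon$ is arbitrary, \eqref{eq:key} follows.

\emph{Step 2.} Let $X\in\cW$ be self-adjoint and commute with $A\vee L_\psi$. We
claim that
\begin{equation}\label{eq:square}
\omega(X^2)\leq\omega^+(X^2)+\omega^-(X^2).
\end{equation}

Put $h=\widetilde\Phi(X)p\in L^2(\cM)$. Then $\|h\|_2^2\leq\omega(X^2)$. For
$v\in A\vee L_\psi$ we have $vh=\widetilde\Phi(X)(vp)=hv$. So $h=php$, and $h$
is an $L^2$-limit of elements of $p(A'\cap\cM)p$.

Given $0<\varepsilon<1$, choose a self-adjoint $S\in\cB$ with
\[
(\omega+\omega^++\omega^-)\big((S-X)^2\big)\leq\varepsilon^2,
\]
and use the notation of Step 1. Then $\|s-h\|_2\leq\varepsilon$. By invariance
of $\omega$, also $\|(S-X)u_n\zeta\|\leq\varepsilon$ for all $n$. Since $X$
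commutes with $u_n$ and $p$, and $p\zeta=\zeta$, the left side of \eqref{eq:key}
is $\omega(X^2)+O(\varepsilon)$. Here and below, the constant in
$O(\varepsilon)$ depends only on $X$ and $p$. We obtain
\begin{equation}\label{eq:key2}
\omega(X^2)=\langle a_n,h^*u_n\rangle+\langle b_n,hu_n\rangle
-\langle b_n,a_n\rangle+O(\varepsilon)+o(1).
\end{equation}

The operator $Y=\widetilde\Psi^+(S)$ is self-adjoint and commutes with
$\rho(A'\cap\cM)$. Hence, for $y\in p(A'\cap\cM)p$,
\[
\langle Yp,y^*\rangle=\langle(Yp)y,p\rangle=\langle Yy,p\rangle
=\overline{\langle Yp,y\rangle}.
\]
By continuity, the two ends of this equation are also equal for $y=h$. Now
$\langle a_n,h^*u_n\rangle\to\langle Yp,h^*\rangle$ and
$\langle a_n,hu_n\rangle\to\langle Yp,h\rangle$. So after taking real parts, we
may replace $h^*$ by $h$ in \eqref{eq:key2}. But
\begin{align*}
\Re\langle a_n+b_n,hu_n\rangle-\Re\langle b_n,a_n\rangle
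&\leq\tfrac12\|h\|_2^2+\tfrac12\|a_n+b_n\|_2^2-\Re\langle b_n,a_n\rangle\\
&=\tfrac12\big(\|h\|_2^2+\|a_n\|_2^2+\|b_n\|_2^2\big).
\end{align*}
Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$2\omega(X^2)\leq\omega(X^2)+\omega^+(X^2)+\omega^-(X^2)$, which is
\eqref{eq:square}.

\emph{Step 3.} Let $Z\in\cW$ be positive. By the Markov-Kakutani theorem, the
weakly closed convex hull of its conjugates by unitaries of $A\vee L_\psi$
contains an element $Z_0$ commuting with $A\vee L_\psi$. Each of our three
functionals takes the same value at $Z$ and at $Z_0$. So \eqref{eq:square}, with
$X=Z_0^{1/2}$, shows that $\omega\leq\omega^++\omega^-$.

Put $\Theta=\widetilde\Psi^++\widetilde\Psi^--\widetilde\Phi$. For finitely many
$T_i\in\cT$ and $y_i\in\cM$, let $Z=\sum_iT_iy_i\in\cW$. Then
\[
\sum_{i,j}\langle\Theta(T_i^*T_j)y_jp,y_ip\rangle
=(\omega^++\omega^--\omega)(Z^*Z)\geq0 .
\]
The union of the spaces $\cM p$ is dense in $L^2(\cM)$, so the matrix
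$[\Theta(T_i^*T_j)]$ is positive. This matrix is multiplication by a norm
continuous function on $\R$, whose value at $0$ is
$[(\Psi^++\Psi^--\Phi)(T_i^*T_j)]$.
\end{proof}

Call $\beta$ a \emph{center} of a set $\mathcal C$ of boundary maps if
$\beta\in\mathcal C$ and $2\beta-\mathcal C\subset\mathcal C$. A center is
unique. Indeed, the composition of the reflections about two centers
$\beta,\beta'$ is translation by $2(\beta-\beta')$, and $\mathcal C$ is bounded.

\begin{thm}\label{thm:beta}
The boundary map $\beta_A=\frac12(\Psi^++\Psi^-)$ depends only on $A$. It has
the following properties:
\begin{enumerate}
\item It is fixed by $A'\cap\cM$ and by the normalizer of $A$ in $M$.
\item If a boundary map $\Phi$ is fixed by $A\vee L_\psi$, for some faithful
normal state $\psi$ with $A$ in its centralizer, then $2\beta_A-\Phi$ is a
boundary map.
\item The algebra $\widehat A=\{x\in M:x\text{ fixes }\beta_A\}$ is globally
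invariant under $\sigma^\psi$ for every such $\psi$. It is with expectation and
amenable.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:two}, $\frac12(\Psi^++\Psi^-)$ is the center of the set
of boundary maps fixed by $A\vee L_\psi$. So it does not depend on the long
sequence. Its definition does not involve $\psi$, and (2) follows.

We have seen that $A'\cap\cM$ fixes $\beta_A$. If $w$ normalizes $A$, then
$wu_nw^*$ is another long sequence in $A$. For $T\in\cB$, Lemma
\ref{lem:long}(3) gives
\[
\langle T\cdot(\eta wu_n^{\pm1}w^*),\zeta wu_n^{\pm1}w^*\rangle\to
\langle\widetilde\Psi^\pm(T)(\eta w),\zeta w\rangle .
\]
Hence $\widetilde\beta_A(T)=\rho(w)^*\widetilde\beta_A(T)\rho(w)$, which proves
(1).

Since $L_\psi$ fixes $\beta_A$, the algebra $\widehat A$ is
$\sigma^\psi$-invariant. By Takesaki's theorem, it is the range of a
$\psi$-preserving expectation. Let $e$ be the projection onto the closure of
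$\widehat A\xi_\psi$, so that $e\rho(\widehat A)'e=\widehat Ae$. Let $(\pi,V)$
be the dilation of $\beta_A$. Since $\cT$ is nuclear, $\pi(\cT)''$ is injective.
It contains $\pi(M)$, and $V^*\pi(\cT)''V\subset\rho(\widehat A)'$. Thus
$X\mapsto eV^*XVe$ is a unital completely positive map from $\pi(\cT)''$ to
$\widehat Ae\cong\widehat A$, which sends $\pi(x)$ to $x$ for $x\in\widehat A$.
Hence $\widehat A$ is injective, that is, amenable.
\end{proof}

\section{Commuting subalgebras have the same amenable hull.}

We write $\Phi\leq\Phi'$ when $\Phi'-\Phi$ is completely positive.

\begin{lem}\label{lem:compare}
Let $A_1,A_2\subset M$ be diffuse abelian subalgebras with expectation, and
assume that $A_2\subset\widehat A_1$. Then $\beta_{A_1}\leq2\beta_{A_2}$. If
also $A_1\subset\widehat A_2$, then $\beta_{A_1}=\beta_{A_2}$.
\end{lem}

\begin{proof}
Choose faithful normal states $\psi_i$ with $A_i$ in the centralizer. Let
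$E:M\to\widehat A_1$ be the $\psi_1$-preserving expectation, and put
$\chi_2=\psi_2\circ E$. Since $A_2\subset\widehat A_1$, the centralizer of
$\chi_2$ contains $A_2$. Both $\chi_2$ and $\psi_1$ are $E$-invariant, so
$(D\chi_2:D\psi_1)_t\in\widehat A_1$. Therefore
$A_2\vee L_{\chi_2}\subset\widehat A_1\vee L_{\psi_1}$, and this algebra fixes
$\beta_{A_1}$. Theorem \ref{thm:beta}(2) gives the first assertion.

If also $A_1\subset\widehat A_2$, define $\chi_1$ symmetrically. Let
$\mathcal C$ be the set of boundary maps fixed by both $A_1\vee L_{\chi_1}$ and
$A_2\vee L_{\chi_2}$. It contains $\beta_{A_1}$ and $\beta_{A_2}$, and by
Theorem \ref{thm:beta}(2) each of them is a center of $\mathcal C$.
\end{proof}

Recall that $A\subset B$ is \emph{regular} if its normalizer in $B$ generates
$B$. By the classification of amenable factors \cite{Co,Kr,Haa}, every amenable
factor with separable predual has a Cartan subalgebra. Hence every diffuse
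amenable $B$ with separable predual has a diffuse regular abelian subalgebra
with expectation. Indeed, $B$ is the direct sum of an algebra with diffuse
center and countably many diffuse factors. Take the center of the first summand,
and a Cartan subalgebra in each of the others.

\begin{thm}\label{thm:main}
Let $M$ be a $q$-Araki-Woods algebra with separable predual, $-1<q<1$. To each
diffuse amenable subalgebra $B\subset M$ with expectation there is associated an
amenable subalgebra $\widehat B\subset M$ with expectation, so that:
\begin{enumerate}
\item $\widehat B$ contains the normalizer of $B$ in $M$, and in particular $B$
and $B'\cap M$;
\item if $B_1\subset\widehat B_2$ and $B_2\subset\widehat B_1$, then
$\widehat B_1=\widehat B_2$.
\end{enumerate}
In particular, $\widehat B_1=\widehat B_2$ if $B_1$ and $B_2$ commute, or if
$B_1$ is a regular subalgebra of $B_2$, or if $B_2=\widehat B_1$.
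\end{thm}

\begin{proof}
Let $A\subset B$ be diffuse, regular, abelian and with expectation. Put
$\beta_B=\beta_A$ and $\widehat B=\widehat A$. By Theorem \ref{thm:beta},
$\widehat A$ is amenable, is with expectation, and contains $B$. If $A_1$ is
another choice, then $A_1\subset B\subset\widehat A$ and
$A\subset B\subset\widehat A_1$. So by Lemma \ref{lem:compare} the definition
does not depend on $A$.

If $w$ normalizes $B$, then $wAw^*$ is another choice, so that
$\beta_{wAw^*}=\beta_A$. On the other hand, the computation in the proof of
Theorem \ref{thm:beta} shows that
$\beta_{wAw^*}=\rho(w)^*\beta_A(\cdot)\rho(w)$. Hence $w\in\widehat B$, which
proves (1). Property (2) is Lemma \ref{lem:compare}, applied to regular abelian
subalgebras of $B_1$ and $B_2$. In each of the last three cases, (1) supplies
the hypothesis of (2).
\end{proof}

The algebra generated by the normalizer of $B$ is with expectation (see
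\cite{BHV}), so part (1) alone recovers strong solidity. The following
corollaries rest on part (2). We use the fact that a diffuse algebra with
separable predual has a diffuse abelian subalgebra with expectation
\cite[Lemma 2.1]{HU}.

\begin{cor}\label{cor:chain}
Let $(Q_i)_{i\in I}$, $|I|\geq2$, be diffuse subalgebras of $M$ with
expectation. Join $i\neq j$ by an edge if $Q_i$ and $Q_j$ commute, and assume
that this graph is connected. Then all the $Q_i$ lie in one amenable subalgebra
with expectation. In particular, no nonamenable subalgebra of $M$ with
expectation is generated by a commuting chain.
\end{cor}

\begin{proof}
Each $Q_i$ commutes with some $Q_j$, and hence with a diffuse abelian subalgebra
$A$ with expectation. So $Q_i\subset\widehat A$. Being with expectation, $Q_i$
is amenable. By Theorem \ref{thm:main}, $\widehat Q_i$ is constant along edges,
and so does not depend on $i$.
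\end{proof}

For $M=T_\lambda$, chains of length two give the primeness theorem of
\cite{Sh00}, and Theorem \ref{thm:main}(1) with $B$ abelian gives the absence of
Cartan subalgebras.

\begin{cor}\label{cor:pt}
Let $B\subset M$ be diffuse, amenable and with expectation. Then $\widehat B$
contains every subalgebra $Q\supset B$ with expectation which has diffuse
center, and $\widehat Q=\widehat B$. Consequently, two subalgebras with
expectation which have diffuse centers and share a diffuse subalgebra with
expectation have the same amenable hull.
\end{cor}

\begin{proof}
The algebras $B$, $Z(Q)$, $Q$ form a commuting chain, so the proof of Corollary
\ref{cor:chain} applies. For the last assertion, take $B$ abelian inside the
common subalgebra.
\end{proof}

One would like to replace ``which has diffuse center'' by ``which is amenable''
in Corollary \ref{cor:pt}, at least to the extent of finding one amenable
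algebra that contains all such $Q$. This would be the full Peterson-Thom
property for $M$, and we have been able neither to prove nor to disprove it. It
would follow from the equality $\beta_Q=\beta_B$. What we can prove in general
is the following inequality.

\begin{cor}
Let $B\subset Q\subset M$ be diffuse amenable subalgebras with expectation. Then
$\beta_Q\leq2\beta_B$. If $\beta_B$ is multiplicative, then $\widehat B$ is the
largest amenable subalgebra with expectation containing $B$.
\end{cor}

\begin{proof}
The inequality is the first part of Lemma \ref{lem:compare}. If $\beta_B$ is a
representation, Arveson's Radon-Nikodym theorem gives
$\beta_Q=d\,\beta_B(\cdot)$ for some $d\in\beta_B(\cT)'$. Both maps are unital,
so $d=1$. Hence $Q\subset\widehat Q=\widehat B$.
\end{proof}

\end{document}
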